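\documentclass[a4paper]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\newtheorem*{setting}{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\allowdisplaybreaks

\begin{document}

\title[Boundary control via Rellich's inequality]{Boundary controllability of parabolic equations\\ with inverse square potentials\\ via Rellich's inequality}
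\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Enciso, Shao and Vergara proved that the heat equation on a convex domain, with potential $\si \operatorname{dist}(x,\pd\Om)^{-2}$ and $-\frac34<\si<0$, is null controllable from the boundary.
We give a short, self-contained proof of their theorem.
It uses the Carleman estimate of the ordinary heat operator, with one quadratic weight and no boundary terms.
The potential is absorbed as a perturbation by means of a sharp Rellich inequality, and the Neumann data is recovered afterwards by a cutoff.
The same proof covers every bounded $C^2$-domain and the whole range $-\frac34<\si<\frac14$.
\end{abstract}

\maketitle

\section{Introduction} \label{S.intro}

This paper is about steering heat flow to rest from a boundary on which the potential has an inverse square singularity.
Our standing assumptions are these:

\begin{setting}
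$\Om \subseteq \R^n$ ($n \geq 1$) is a bounded domain with $C^2$-boundary $\Ga$, and $d_\Ga$ is the distance to $\Ga$.
We fix $T>0$ and $\si \in (-\frac34,\frac14)$, and we write $Q := (0,T)\times\Om$ and $\Sigma := (0,T)\times\Ga$.
All functions are real-valued.
\end{setting}

The equation to be controlled is
\begin{equation} \label{eq.0}
-\pd_t v + \De_\si v + Y\cdot\nab v + W v = 0 \text{,} \qquad \De_\si := \De + \si d_\Ga^{-2} \text{.}
\end{equation}
Enciso, Shao and Vergara \cite{ESV} showed that \eqref{eq.0} is boundary null controllable when $\si<0$ and $\Ga$ is convex, connected and $C^4$.
They regard the potential as part of the principal operator and build a singular Carleman estimate around it.
We show that the potential can instead be treated as a perturbation.
This gives a much shorter proof, in which neither convexity nor the sign of $\si$ plays a role.

\subsection{Boundary asymptotics}

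Let $\ka \in (-\frac12,\frac12)$ be determined by $\si=\ka(1-\ka)$.
The model equation $\phi''+\si s^{-2}\phi=0$ has the solutions $s^\ka$ and $s^{1-\ka}$.
The following traces, taken from \cite{ESV}, detect these two behaviors.

\begin{definition} \label{D.traces}
The Dirichlet and Neumann traces of $\phi$ are the limits
\begin{equation} \label{traces}
\mc{D}_\si \phi := \lim_{d_\Ga \searrow 0} d_\Ga^{-\ka}\phi \text{,} \qquad
\mc{N}_\si \phi := \lim_{d_\Ga \searrow 0} d_\Ga^{2\ka}\, \nab d_\Ga\cdot\nab ( d_\Ga^{-\ka}\phi ) \text{,}
\end{equation}
taken in $L^2(\Ga)$ along the normals to $\Ga$.
\end{definition}

\subsection{Motivation}

For potentials singular at one point, interior null controllability goes back to \cite{Ervedoza, VZ}.
Biccari and Zuazua \cite{BZ} obtained interior controls for the potential $\si d_\Ga^{-2}$.
Controls acting at the singularity were first constructed in one dimension, by spectral methods \cite{Biccari, Gueye}, and then in all dimensions in \cite{ESV}.

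The Carleman weight of \cite{ESV} contains the power $d_\Ga^{1+2\ka}$, chosen so that $\mc{N}_\si u$ appears as a boundary term.
This choice creates three tasks.
One must extend $d_\Ga$ to a regular, almost concave function on $\Om$.
One must add the estimates for two such extensions, since each has a critical point.
Finally, one must determine the signs of many singular bulk terms and the limits of the boundary terms.

Later work has kept the singular weight.
Jena and Shao \cite{JS} adapted the two-weight construction to wave equations.
Shao and Vergara \cite{SV} localized the weight near a boundary point, and proved \emph{approximate} controllability for $C^2$-domains and $-\frac34<\si<\frac14$.
They noted that the regularity hypotheses of \cite{ESV} can be relaxed, and they left null controllability open for non-convex domains and for $0<\si<\frac14$.
The argument below avoids all three tasks, and it also settles these two cases.

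\subsection{Boundary controllability and observability}

We allow the following lower-order coefficients, which include those of \cite{ESV}.

\begin{definition}
$\mc{Z}$ is the set of pairs $(Y,W)$ with $Y \in W^{1,\infty}(\Om;\R^n)$ and $d_\Ga W \in L^\infty(\Om)$.
\end{definition}

\begin{problem}[C]
For $(Y,W)\in\mc{Z}$, $v_0 \in H^{-1}(\Om)$ and $f \in L^2(\Sigma)$, find $v$ satisfying \eqref{eq.0} in $Q$, with $v(0)=v_0$ and with $\mc{D}_\si v=f$ on $\Sigma$.
\end{problem}

As in \cite{ESV}, solutions are understood by transposition; see Definition \ref{D.weak}.
Our main theorem contains that of \cite{ESV}.

\begin{theorem} \label{T.control}
For every $(Y,W)\in\mc{Z}$ and $v_0\in H^{-1}(\Om)$, there is $f\in L^2(\Sigma)$ for which the solution of Problem (C) has $v(T)=0$.
\end{theorem}

The adjoint equation has coefficients $(X,V):=(-Y,\,W-\nab\cdot Y)\in\mc{Z}$.
We fix these from now on, and we set
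\[
A := \De_\si + X\cdot\nab + V \text{,} \qquad P := \pd_t + A \text{.}
\]

\begin{problem}[O]
For $u_T\in H^1_0(\Om)$, find $u$ satisfying $Pu=0$ in $Q$, with $u(T)=u_T$ and with $u=0$ on $\Sigma$.
\end{problem}

Theorem \ref{T.control} follows by duality from the next pair of estimates.

\begin{theorem} \label{T.obs}
The solution of Problem (O) has a Neumann trace in $L^2(\Sigma)$, and
\begin{equation} \label{obs}
\|u(0)\|_{H^1(\Om)} \lesssim \|\mc{N}_\si u\|_{L^2(\Sigma)} \lesssim \|u_T\|_{H^1(\Om)} \text{,}
\end{equation}
with constants depending only on $\Om,T,\si,X,V$.
\end{theorem}

\subsection{Global Carleman inequality}

Our starting point is Rellich's inequality
\begin{equation} \label{rellich0}
\| d_\Ga^{-2} w \|_{L^2(\Om)} \leq \tfrac43 \|\De w\|_{L^2(\Om)} \text{,} \qquad w \in C^\infty_c(\Om) \text{,}
\end{equation}
proved for convex domains by Owen \cite{Owen}.
It says that $\si d_\Ga^{-2}$ is a small perturbation of $\De$ when $|\si|<\frac34$, \emph{as long as one only considers functions vanishing near $\Ga$}.
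We therefore prove a Carleman estimate for such functions only.
It reads
\begin{equation} \label{carleman0}
\|e^{-F}u\|_{L^2(Q)} \lesssim \|e^{-F} d_\Ga^{\,\ep}\, Pu\|_{L^2(Q)} \text{,}
\end{equation}
where $F$ is a quadratic polynomial in $x$ and $\ep>0$ is small; see Theorem \ref{T.carleman}.

The usual computation for $\pd_t+\De$ controls the symmetric part of the conjugated operator.
This part has the form $\De+q$, with $q$ large.
Our main observation (Lemma \ref{L.rellich}) is that \eqref{rellich0} survives for $\De+q$ on any $C^2$-domain, with almost the same constant and with an error that the usual computation also controls.
So the potential can be absorbed.
Since $\frac43|\si|$ is strictly less than $1$, there is room left to insert the factor $d_\Ga^{\,\ep}$.

To prove observability, we cut off a solution at distance $\de$ from $\Ga$ and apply \eqref{carleman0}.
An ODE in the normal direction bounds the resulting error by $\de^{-1}$ times the Neumann data, plus $\de^\ep$ times a second-order norm of the solution.
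If $\de=\de(t)$ is exponentially small, parabolic smoothing lets us absorb the latter term.

\subsection{Further discussions}

Several ingredients are borrowed.
The use of Rellich's inequality to treat inverse square potentials as perturbations, and the threshold $\frac34$, are classical in the theory of essential self-adjointness \cite[Chapter X]{RS}.
The multiplier in Lemma \ref{L.rellich} is of Morawetz type \cite{Morawetz}.
The first step in the proof of Theorem \ref{T.carleman} is the standard computation with a weight of Fursikov--Imanuvilov type \cite{FI}.
Trading a large multiple of the observation against a small multiple of a global norm is familiar from \cite{LR}.
The function spaces, and the construction of the Neumann trace by tangential regularity and normal integration, follow \cite{ESV, SV}.
We prove everything we need from these sources, and assume only textbook facts.

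We do not recover the singular-weight Carleman inequality of \cite{ESV}, which our route to Theorems \ref{T.control} and \ref{T.obs} bypasses.
As in \cite{ESV}, the control acts on all of $\Ga$.

\subsection{Organization of the paper}

Section \ref{S.carleman} contains the Rellich and Carleman inequalities.
Theorem \ref{T.obs} is proved in Section \ref{S.obs}, and Theorem \ref{T.control} in Section \ref{S.control}.

\section{The Carleman estimate} \label{S.carleman}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Om)$.
The brackets also denote the pairing of $H^{-1}(\Om)$ with $H^1_0(\Om)$.
A subscript $Q$, $\Ga$ or $\Sigma$ refers to $L^2$ of that set.

\subsection{The boundary defining function}

Let $\nu$ be the inward unit normal of $\Ga$.
By \cite[Section 14.6]{GT}, there is $d_0\in(0,1)$ such that $(s,p)\mapsto p+s\nu(p)$ is a $C^1$-diffeomorphism of $[0,3d_0]\times\Ga$ onto $\{x \in \bar\Om : d_\Ga\leq 3d_0\}$.
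On this set $d_\Ga$ is $C^2$, with $d_\Ga=s$ and $\nab d_\Ga=\nu(p)$.

\begin{definition}
Fix a smooth nondecreasing function $\varrho$ that equals $s$ for $s\leq d_0$ and is constant for $s\geq 2d_0$.
We set $y:=\varrho(d_\Ga)\in C^2(\bar\Om)$ and $D_y:=\nab y\cdot\nab$.
\end{definition}

Thus $y\simeq d_\Ga$ on $\Om$, and $y=d_\Ga$ on the collar $\{y<d_0\}$.
Since $|\nab y|=1$ there,
\begin{equation} \label{div}
\nab\cdot(y^{-k}\nab y) = -k\,y^{-k-1}+O(y^{-k}) \quad \text{on } \Om \text{,}
\end{equation}
for each fixed $k$.

\subsection{The Rellich inequality}

\begin{lemma} \label{L.rellich}
Given $c>\frac43$ and $M>0$, there is $\tau_0\geq1$ with the following property.
If $\tau\geq\tau_0$, and if $q\in C^1(\Om)$ satisfies $|q|+|\nab q|\leq M\tau^2$, then for all $w\in C^2_c(\Om)$,
\begin{equation} \label{rellich}
\max\big\{ \|y^{-2}w\|,\ \tfrac23\|y^{-1}D_yw\| \big\} \leq c\,\big( \|\De w+qw\|^2+\tau^3\|w\|^2 \big)^{1/2} \text{.}
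\end{equation}
\end{lemma}

\begin{proof}
Constants in this proof depend only on $\Om$ and $M$.
Put $S:=\De+q$ and
\[
a:=y^{-2}w \text{,} \qquad b:=y^{-1}D_yw \text{,} \qquad m:=b-\tfrac12a \text{.}
\]
We multiply $Sw$ by $m$, and we measure errors by
\[
\mc{E}:=\int_\Om \big[ y^{-1}|\nab w|^2+(y^{-3}+\tau^2y^{-1})\,w^2 \big] \text{.}
\]
Integration by parts, \eqref{div}, and the boundedness of $\nab^2y$ give
\begin{align*}
\langle a,b\rangle &= -\tfrac12\int_\Om \nab\cdot(y^{-3}\nab y)\,w^2 = \tfrac32\|a\|^2+O(\mc{E}) \text{,} \\
\langle qw,m\rangle &= -\tfrac12\int_\Om \big[\nab\cdot(q\,y^{-1}\nab y)+q\,y^{-2}\big]w^2 = O(\mc{E}) \text{,} \\
\langle \De w,a\rangle &= 2\langle a,b\rangle-\|y^{-1}\nab w\|^2 \text{,} \\
\langle \De w,b\rangle &= \int_\Om \big[ \tfrac12\nab\cdot(y^{-1}\nab y)\,|\nab w|^2-\nab w\cdot\nab(y^{-1}\nab y)\cdot\nab w \big] \\
&= \|b\|^2-\tfrac12\|y^{-1}\nab w\|^2+O(\mc{E}) \text{.}
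\end{align*}
The first identity says that $\langle a,m\rangle=\|a\|^2+O(\mc{E})$.
As $2\langle a,m\rangle\leq\|a\|^2+\|m\|^2$, it follows that $\|a\|^2\leq\|m\|^2+C\mc{E}$.
The other three identities then yield
\[
\langle Sw,m\rangle = \|b\|^2-\langle a,b\rangle+O(\mc{E})
= \|m\|^2-\tfrac14\|a\|^2+O(\mc{E}) \geq \tfrac34\|m\|^2-C\mc{E} \text{.}
\]
Since $\langle Sw,m\rangle\leq\frac23\|Sw\|^2+\frac38\|m\|^2$, the number $\Lambda:=\max\{\|a\|,\|m\|\}$ obeys
\begin{equation} \label{rellich1}
\Lambda^2\leq\tfrac{16}{9}\|Sw\|^2+C\mc{E} \text{.}
\end{equation}

To estimate $\mc{E}$, we integrate by parts once more:
\[
\int_\Om y^{-1}|\nab w|^2 = \int_\Om \big[ q\,y^{-1}+\tfrac12\De(y^{-1}) \big]w^2-\int_\Om y^{-1}w\,Sw \text{.}
\]
Here $\De(y^{-1})=O(y^{-3})$ and $|y^{-1}w\,Sw|\leq\tau^{-1}|Sw|^2+\tau y^{-2}w^2$.
Moreover,
\[
2\tau y^{-2}\leq y^{-3}+\tau^2y^{-1}\leq 2\tau^{-1/4}(y^{-4}+\tau^3) \text{,}
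\]
where the second bound is checked separately for $y\leq\tau^{-3/4}$ and $y\geq\tau^{-3/4}$.
Hence
\[
\mc{E}\lesssim\tau^{-1/4}\big( \|Sw\|^2+\Lambda^2+\tau^3\|w\|^2 \big) \text{.}
\]
For large $\tau$, this and \eqref{rellich1} bound $\Lambda$ by the right-hand side of \eqref{rellich}.
The lemma follows, because $\|a\|\leq\Lambda$ and $\|b\|\leq\|m\|+\frac12\|a\|\leq\frac32\Lambda$.
\end{proof}

\subsection{The global Carleman estimate}

After a translation, we may assume that $1\leq|x|\leq R$ on $\Om$.
For parameters $\be,\la>0$, define
\begin{equation} \label{weight}
F(t,x):=\tau(t)\,\varphi(x) \text{,} \qquad \tau(t):=\frac{\la}{t(T-t)} \text{,} \qquad \varphi(x):=\be+\tfrac12(R^2-|x|^2) \text{.}
\end{equation}
Direct differentiation shows that
\begin{equation} \label{tau}
\tau\geq 4T^{-2}\la \text{,} \qquad |\tau'|\leq T\la^{-1}\tau^2 \text{,} \qquad |\tau''|\leq 2T^2\la^{-2}\tau^3 \text{.}
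\end{equation}

\begin{theorem} \label{T.carleman}
There are $\ep\in(0,1)$ and $C>0$, depending only on $\Om$ and $\si$, such that for each $\be>0$ and all $\la\geq\la_0(\Om,T,\si,X,V,\be)$,
\begin{equation} \label{carleman}
\|e^{-F}u\|_Q\leq C\,\|e^{-F}y^\ep\,Pu\|_Q \text{.}
\end{equation}
Here $u\in L^2(Q)$ is any function with $\pd_tu,\nab u,\nab^2u\in L^2_{\mathrm{loc}}(Q)$ that vanishes near each point of $\Sigma$.
\end{theorem}

\begin{proof}
Let $\zeta\in C^\infty_c(\R)$ equal $1$ near $0$.
Then $\zeta(\tau/k)\,u$ has compact support in $Q$, and $e^{-F}\pd_t[\zeta(\tau/k)]\to0$ uniformly as $k\to\infty$.
By this and mollification, we may assume $u\in C^\infty_c(Q)$.
With $\ep\in(0,1)$ to be chosen, define $w\in C^2_c(Q)$ by
\[
u=\mu\,e^Fw \text{,} \qquad \mu:=(\tau+y^{-1})^\ep \text{.}
\]

\subsubsection*{Step 1: The heat operator}

Since $\nab F=-\tau x$, we have
\[
e^{-F}(\pd_t+\De)(e^Fw)=Sw+Kw \text{,}
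\]
where
\[
S:=\De+q \text{,} \qquad q:=\tau^2|x|^2+\tau'\varphi \text{,} \qquad K:=\pd_t-\tau\,(2x\cdot\nab+n) \text{.}
\]
Integrating by parts,
\begin{align*}
\langle Sw,Kw\rangle_Q &= \int_Q \big[ 2\tau|\nab w|^2+(\tau\,x\cdot\nab q-\tfrac12\pd_tq)\,w^2 \big] \\
&= \int_Q \big[ 2\tau|\nab w|^2+(2\tau^3|x|^2-2\tau\tau'|x|^2-\tfrac12\tau''\varphi)\,w^2 \big] \text{.}
\end{align*}
By \eqref{tau}, the last coefficient of $w^2$ is at least $\tau^3$ when $\la$ is large.
Therefore,
\begin{equation} \label{heat}
I:=\Big( \int_Q \big[ |Sw|^2+\tau|\nab w|^2+\tau^3w^2 \big] \Big)^{1/2}\leq\|Sw+Kw\|_Q \text{.}
\end{equation}
Fix $c>\frac43$ with $c|\si|<1$.
For large $\la$ we have $|q|+|\nab q|\leq(R+1)^2\tau^2$, so Lemma \ref{L.rellich} applies at each time and gives
\begin{equation} \label{singular}
\|y^{-2}w\|_Q\leq c\,I \text{,} \qquad \|y^{-1}D_yw\|_Q\leq\tfrac32c\,I \text{.}
\end{equation}

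\subsubsection*{Step 2: The remaining terms}

By the product rule,
\begin{equation} \label{conj}
\mu^{-1}e^{-F}Pu=Sw+Kw+\si y^{-2}w+r \text{,}
\end{equation}
with the remainder
\begin{align*}
r &:= (X+2\mu^{-1}\nab\mu)\cdot(\nab w-\tau x\,w) \\
&\qquad +\big[ V+\si(d_\Ga^{-2}-y^{-2})+\mu^{-1}(\pd_t\mu+\De\mu+X\cdot\nab\mu) \big]w \text{.}
\end{align*}
The function $d_\Ga^{-2}-y^{-2}$ is bounded.
For $\la \geq T$, the derivatives of $\mu$ satisfy
\[
\frac{\nab\mu}{\mu}=-\frac{\ep\,\nab y}{y(1+\tau y)} \text{,} \qquad
\frac{\tau|\nab\mu|+|\De\mu|}{\mu}\lesssim\frac{\ep}{y^2} \text{,} \qquad
\frac{|\pd_t\mu|}{\mu}\leq\tau \text{.}
\]
Using also $y^{-1}\leq\tau+\tau^{-1}y^{-2}$, we find
\[
|r|\leq C_1\ep\,\big( y^{-2}|w|+y^{-1}|D_yw| \big)+C_2\big( |\nab w|+\tau|w|+\tau^{-1}y^{-2}|w| \big) \text{,}
\]
where $C_1$ depends only on $\Om$, and $C_2$ is independent of $\la$.
By \eqref{tau} and \eqref{singular},
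\[
\|r\|_Q\leq(3cC_1\ep+C_3\la^{-1/2})\,I \text{,}
\]
with $C_3$ independent of $\la$.
Now \eqref{heat}--\eqref{conj} imply
\[
\big( 1-c|\si|-3cC_1\ep-C_3\la^{-1/2} \big)\,I\leq\|\mu^{-1}e^{-F}Pu\|_Q \text{.}
\]
Choose $\ep$ small, depending only on $\Om$ and $\si$, and then $\la$ large, so that the factor on the left is at least $\frac12(1-c|\si|)$.
Since $\mu^{-1}\leq y^\ep$, we get $I\lesssim\|e^{-F}y^\ep Pu\|_Q$.
Since $\mu\leq\tau+y^{-1}\leq2\tau+y^{-2}$, we also have $\|e^{-F}u\|_Q=\|\mu w\|_Q\lesssim I$.
\end{proof}

\section{Boundary Observability} \label{S.obs}

From here on, implicit constants may depend on $\Om,T,\si,X,V$.

\subsection{Strict Solutions}

For $\phi\in C^\infty_c(\Om)$, an integration by parts and \eqref{div} give
\[
0\leq\|\nab\phi-\tfrac12y^{-1}\phi\,\nab y\|^2=\|\nab\phi\|^2-\int_\Om\big[ \tfrac14y^{-2}+O(y^{-1}) \big]\phi^2 \text{.}
\]
This proves Hardy's inequality in the following form (compare \cite{BM}): for each $\alpha<\frac14$,
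\begin{equation} \label{hardy}
\alpha\|y^{-1}\phi\|^2\leq\|\nab\phi\|^2+C_\alpha\|\phi\|^2 \text{,} \qquad \phi\in H^1_0(\Om) \text{.}
\end{equation}
As $\si<\frac14$, we can thus fix $\gamma>0$ so large that
\[
\mc{B}(\phi,\psi):=\int_\Om\big[ \nab\phi\cdot\nab\psi+(\gamma-\si y^{-2})\,\phi\psi \big]
\]
is an inner product on $H^1_0(\Om)$ equivalent to the usual one.
The associated operator $L:=-\De-\si y^{-2}+\gamma$ is an isomorphism from $H^1_0(\Om)$ onto $H^{-1}(\Om)$.
On $L^2(\Om)$, it is positive and self-adjoint, with compact inverse and with domain
\[
\mf{D}:=\{ \phi\in H^1_0(\Om) : \De_\si\phi\in L^2(\Om) \}\subseteq H^2_{\mathrm{loc}}(\Om) \text{.}
\]
We give $\mf{D}$ the norm $\|L\phi\|$.
By \eqref{hardy}, $A+L$ is bounded from $H^1_0(\Om)$ to $L^2(\Om)$.

\begin{definition}
A \emph{strict solution} is a solution belonging to the space
\[
\mc{H}:=L^2((0,T);\mf{D})\cap H^1((0,T);L^2(\Om)) \text{.}
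\]
Solutions of Problem (O) are always understood in this sense.
\end{definition}

Expansion in eigenfunctions of $L$ gives the standard facts that $\mc{H}$ embeds in $C^0([0,T];H^1_0(\Om))$ and that
\begin{equation} \label{product}
\tfrac{d}{dt}\mc{B}(u,z)=\langle\pd_tu,Lz\rangle+\langle Lu,\pd_tz\rangle \text{,} \qquad u,z\in\mc{H} \text{.}
\end{equation}

\begin{proposition} \label{P.strict}
For $u_T\in H^1_0(\Om)$ and $G\in L^2(Q)$, exactly one $u\in\mc{H}$ satisfies $Pu=G$ and $u(T)=u_T$.
It obeys
\begin{equation} \label{energy}
\sup_{0\leq t\leq T}\|u(t)\|_{H^1(\Om)}+\|Lu\|_Q\lesssim\|u_T\|_{H^1(\Om)}+\|G\|_Q \text{.}
\end{equation}
\end{proposition}

\begin{proof}
The equation reads $\pd_tu=Lu+G-(A+L)u$.
By \eqref{product},
\[
\tfrac{d}{dt}\mc{B}(u,u)=2\langle\pd_tu,Lu\rangle\geq\|Lu\|^2-2\|G\|^2-C\,\mc{B}(u,u) \text{.}
\]
Gronwall's inequality, run backwards from $T$, gives \eqref{energy} and hence uniqueness.
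The same computation applies to the Galerkin approximations built from the eigenfunctions of $L$.
These are therefore bounded in $\mc{H}$, and any weak limit is a solution.
\end{proof}

\subsection{The Neumann Trace}

The next result constructs the trace and shows that it controls a thin boundary layer, up to a small error.

\begin{proposition} \label{P.trace}
For $\phi\in\mf{D}$, the trace $\mc{N}_\si\phi$ exists, and $\|\mc{N}_\si\phi\|_\Ga\lesssim\|L\phi\|$.
Moreover, uniformly in $0<\de\leq d_0$,
\begin{equation} \label{layer}
\int_{\{y<\de\}}\big( |D_y\phi|^2+y^{-2}\phi^2 \big)\lesssim\|\mc{N}_\si\phi\|_\Ga^2+\de^2\|L\phi\|^2 \text{.}
\end{equation}
\end{proposition}

\begin{proof}
We first bound tangential derivatives, by Nirenberg's method of difference quotients.
For $1\leq i\leq n$, let $Z_i:=|\nab y|^2e_i-(\pd_iy)\nab y$.
This vector field is $C^1$ on $\bar\Om$ and annihilates $y$.
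Its flow $\Phi_h$ thus consists of $C^1$-diffeomorphisms of $\Om$ preserving $y$, and $\nab\Phi_h=\mathrm{Id}+O(h)$ uniformly.
Write $\psi_h:=\psi\circ\Phi_h$.
For $\psi\in H^1_0(\Om)$ and small $h$, a change of variables and \eqref{hardy} give
\[
|\mc{B}(\phi_h,\psi)-\mc{B}(\phi,\psi_{-h})|\lesssim|h|\,\|\phi\|_{H^1(\Om)}\|\psi\|_{H^1(\Om)} \text{,}
\]
while
\[
|\mc{B}(\phi,\psi_{-h}-\psi)|=|\langle L\phi,\psi_{-h}-\psi\rangle|\lesssim|h|\,\|L\phi\|\,\|\psi\|_{H^1(\Om)} \text{.}
\]
Adding these and taking $\psi=\phi_h-\phi$, we get $\|\phi_h-\phi\|_{H^1(\Om)}\lesssim|h|\,\|L\phi\|$.
Letting $h\to0$ yields $\|Z_i\cdot\nab\phi\|_{H^1(\Om)}\lesssim\|L\phi\|$.
On the collar $\{y<d_0\}$ we have $Z_i\cdot\nab\phi=\pd_i\phi-\pd_iy\,D_y\phi$, and so
\[
g:=D_y^2\phi+\si y^{-2}\phi=\gamma\phi-L\phi-\De y\,D_y\phi-\sum_{i=1}^n\pd_i(Z_i\cdot\nab\phi) \text{.}
\]
Consequently $\|g\|_{L^2(\{y<d_0\})}\lesssim\|L\phi\|$.

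Now pass to the coordinates $(s,p)$, in which $D_y=\pd_s$, and view $\phi$ and $g$ as functions of $s\in(0,d_0)$ with values in $L^2(\Ga)$.
Since $\si=\ka(1-\ka)$, the function
\[
J(s):=s^{2\ka}(s^{-\ka}\phi)'=s^\ka\phi'-\ka s^{\ka-1}\phi
\]
satisfies $J'=s^\ka g$.
As $\ka>-\frac12$, the Cauchy--Schwarz inequality shows that the limit $\mc{N}_\si\phi=J(0+)$ exists, with
\begin{equation} \label{rate}
\|J(s)-\mc{N}_\si\phi\|_\Ga\lesssim s^{\ka+1/2}\|L\phi\| \text{.}
\end{equation}
Averaging over $\frac12d_0<s<d_0$ gives $\|\mc{N}_\si\phi\|_\Ga\lesssim\|\phi\|_{H^1(\Om)}+\|L\phi\|\lesssim\|L\phi\|$.

Finally, $\|\phi(s)\|_\Ga=O(s^{1/2})$, because $\phi\in H^1_0(\Om)$.
As $\ka<\frac12$, it follows that $s^{-\ka}\phi\to0$ when $s\to0$.
Hence
\[
\phi(s)=s^\ka\int_0^s\xi^{-2\ka}J(\xi)\,d\xi \text{,} \qquad \phi'(s)=s^{-\ka}J(s)+\ka s^{-1}\phi(s) \text{.}
\]
Inserting \eqref{rate}, we obtain
\[
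\|\phi'(s)\|_\Ga+s^{-1}\|\phi(s)\|_\Ga\lesssim s^{-\ka}\|\mc{N}_\si\phi\|_\Ga+s^{1/2}\|L\phi\| \text{.}
\]
Squaring and integrating over $(0,\de)$ proves \eqref{layer}.
\end{proof}

\subsection{Observability}

\begin{proof}[Proof of Theorem \ref{T.obs}]
By Proposition \ref{P.trace} and \eqref{rate}, the limit defining $\mc{N}_\si u$ exists in $L^2(\Sigma)$, and $\|\mc{N}_\si u\|_\Sigma\lesssim\|Lu\|_Q$.
So \eqref{energy} gives the second inequality in \eqref{obs}.

For the first, take $\ep$ from Theorem \ref{T.carleman}, and set
\[
\be:=R^2/\ep \text{,} \qquad \de(t):=e^{-\be\tau(t)} \text{.}
\]
By \eqref{weight}, these choices ensure that
\begin{equation} \label{pinch}
\de^{1+\ep/2}\leq e^{-F}\leq\de \text{.}
\end{equation}
We take $\la\geq\la_0$ so large that $\de\leq d_0$ and $|\tau'|\leq\tau^2$.
Until $\la$ is fixed below, all constants are independent of it.

Let $\chi:=\chi_0(y/\de)$, where $\chi_0:\R\to[0,1]$ is smooth, vanishes on $(-\infty,\frac12]$, and equals $1$ on $[1,\infty)$.
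Then $|\pd_t\chi|\lesssim\tau^2\lesssim\de^{-1}$.
Since $Pu=0$,
\[
P(\chi u)=2\de^{-1}\chi_0'(y/\de)\,D_yu+(\pd_t\chi+\De\chi+X\cdot\nab\chi)\,u \text{.}
\]
Thus $y^\ep P(\chi u)$ and $(1-\chi)u$ both vanish where $y\geq\de$, and both are bounded by a constant times $\de^{\ep-1}(|D_yu|+y^{-1}|u|)$.
Applying Theorem \ref{T.carleman} to $\chi u$, and using \eqref{pinch} and \eqref{layer}, we obtain
\begin{align}
\notag \|\de^{1+\ep/2}u\|_Q^2 &\lesssim \|e^{-F}y^\ep P(\chi u)\|_Q^2+\|e^{-F}(1-\chi)u\|_Q^2 \\
\label{almost} &\lesssim \int_0^T\de^{2\ep}\int_{\{y<\de\}}\big( |D_yu|^2+y^{-2}u^2 \big)\,dx\,dt \\
\notag &\lesssim \|\mc{N}_\si u\|_\Sigma^2+\|\de^{1+\ep}Lu\|_Q^2 \text{.}
\end{align}

The function $\de^{1+\ep}u\in\mc{H}$ vanishes at $t=T$, and $P(\de^{1+\ep}u)=(\de^{1+\ep})'u$.
So \eqref{energy} gives
\[
\|\de^{1+\ep}Lu\|_Q\lesssim\|\tau^2\de^{1+\ep}u\|_Q\leq\sup_{0<t<T}\big( \tau^2e^{-R^2\tau/2} \big)\,\|\de^{1+\ep/2}u\|_Q \text{.}
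\]
The supremum tends to $0$ as $\la\to\infty$.
We fix $\la$ so large that the last term of \eqref{almost} is absorbed by the left-hand side, which leaves
\begin{equation} \label{weighted}
\|\de^{1+\ep/2}u\|_Q\lesssim\|\mc{N}_\si u\|_\Sigma \text{.}
\end{equation}
Lastly, let $\eta\in C^\infty([0,T])$ equal $1$ near $0$ and $0$ near $T$.
Applying \eqref{energy} to $\eta u$, and then \eqref{weighted}, we conclude that $\|u(0)\|_{H^1(\Om)}\lesssim\|\eta'u\|_Q\lesssim\|\mc{N}_\si u\|_\Sigma$.
\end{proof}

\begin{remark}
By \eqref{weighted}, a solution of Problem (O) with $\mc{N}_\si u=0$ vanishes on all of $Q$.
This is the unique continuation statement of \cite{ESV}.
\end{remark}

\section{Boundary Controllability} \label{S.control}

What remains is the classical duality between observation and control \cite{DR, Lions}.

\subsection{Weak Solutions}

\begin{definition} \label{D.weak}
A \emph{weak solution} of Problem (C) is a function $v\in L^2(Q)\cap C^0([0,T];H^{-1}(\Om))$ such that, for every $u\in\mc{H}$ with $u(T)=0$,
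\begin{equation} \label{weak}
\langle v,Pu\rangle_Q=-\langle v_0,u(0)\rangle-\langle f,\mc{N}_\si u\rangle_\Sigma \text{.}
\end{equation}
\end{definition}

\begin{remark}
The last sign in \eqref{weak} is the one given by Green's formula, since $\nab d_\Ga$ points inward.
The preprint version of \cite{ESV} has the opposite sign.
That only replaces $f$ by $-f$, and does not affect Theorem \ref{T.control}.
\end{remark}

\begin{proposition} \label{P.weak}
Problem (C) has exactly one weak solution $v$.
It satisfies $v(0)=v_0$, and for every $u\in\mc{H}$,
\begin{equation} \label{duality}
\langle v(T),u(T)\rangle=\langle v(0),u(0)\rangle+\langle v,Pu\rangle_Q+\langle f,\mc{N}_\si u\rangle_\Sigma \text{.}
\end{equation}
\end{proposition}

\begin{proof}
By Propositions \ref{P.strict} and \ref{P.trace}, the right-hand side of \eqref{weak} is a bounded linear functional of $Pu$, which ranges over all of $L^2(Q)$.
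So exactly one $v\in L^2(Q)$ satisfies \eqref{weak}.
Put $z:=L^{-1}v\in L^2((0,T);\mf{D})$.
Testing \eqref{weak} with $u=\eta(t)\phi$, where $\eta\in C^\infty_c(0,T)$ and $\phi\in\mf{D}$, gives
\begin{equation} \label{z}
\tfrac{d}{dt}\langle z,L\phi\rangle=\langle v,A\phi\rangle+\langle f,\mc{N}_\si\phi\rangle_\Ga \text{.}
\end{equation}
The right-hand side is bounded by $C(\|v(t)\|+\|f(t)\|_\Ga)\|L\phi\|$, so $\pd_tz\in L^2(Q)$.
Thus $z\in\mc{H}$, and $v=Lz\in C^0([0,T];H^{-1}(\Om))$.
Since $\langle v,u\rangle=\mc{B}(u,z)$, we obtain \eqref{duality} by inserting \eqref{z} into \eqref{product} and integrating.
Comparing \eqref{weak} and \eqref{duality} for $u=(T-t)\phi$, with $\phi\in\mf{D}$, shows that $v(0)=v_0$.
\end{proof}

\subsection{Null Controllability}

\begin{proof}[Proof of Theorem \ref{T.control}]
Let $u$ range over the solutions of Problem (O).
By Theorem \ref{T.obs}, the rule $\mc{N}_\si u\mapsto-\langle v_0,u(0)\rangle$ defines a bounded linear functional on a subspace of $L^2(\Sigma)$.
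The Hahn--Banach and Riesz theorems provide $f\in L^2(\Sigma)$, with $\|f\|_\Sigma\lesssim\|v_0\|_{H^{-1}(\Om)}$, such that
\[
\langle f,\mc{N}_\si u\rangle_\Sigma=-\langle v_0,u(0)\rangle
\]
for all these $u$.
Let $v$ be the weak solution with data $v_0$ and $f$.
Then \eqref{duality} gives $\langle v(T),u_T\rangle=0$ for every $u_T\in H^1_0(\Om)$.
Hence $v(T)=0$.
\end{proof}

\end{document}
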